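# A short proof of asymptotic stability of gKdV solitons for all powers $1<p<5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the Cuccagna–Maeda theorem on stabilization at a soliton for the pure power generalized Korteweg–de Vries equation, for every $p\in(1,5)$. The proof uses one virial estimate and one interpolation inequality, which follows from Rellich's theorem and an identity of Martel. It needs no Jost functions, resolvent bounds, semigroup estimates or coercivity estimate for a second virial.

## 1. Introduction

Let $1<p<5$, let $f(s)=|s|^{p-1}s$ or $f(s)=|s|^p$, and let $F(s)=\int_0^s f$. We consider
$$u_t+(u_{xx}+f(u))_x=0,\qquad x\in\mathbb R. \tag{1}$$
A *solution* is a real function $u\in C([0,T^*);H^1)$ satisfying the Duhamel formula for (1). Since $f(u)_x\in C_tL^2$, a solution belongs to $C^1_tH^{-2}$ and satisfies (1) in $H^{-2}$. No well-posedness is assumed.

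The soliton profiles are
$$\phi(x)=\Big(\tfrac{p+1}2\Big)^{\frac1{p-1}}\operatorname{sech}^{\frac2{p-1}}\Big(\tfrac{p-1}2x\Big),\qquad \phi_c(x)=c^{\frac1{p-1}}\phi(\sqrt c\,x).$$
They satisfy $\phi_c''+f(\phi_c)=c\phi_c$. Put
$$E(U)=\int\Big(\tfrac12U_x^2-F(U)\Big),\qquad d(U)=\inf_{\gamma\in\mathbb R}\|U-\phi(\cdot-\gamma)\|_{H^1}.$$

**Theorem.** *For all $a,\epsilon>0$ there is $\delta_0>0$ with the following property. Let $0<T^*\le\infty$, and let $u$ be a solution on $[0,T^*)$ with $d(u(0))\le\delta_0$ and $E(u(t))\le E(u(0))$ for all $t$. Then there are*
$$c\in C^1([0,T^*);(1-\epsilon,1+\epsilon)),\qquad \gamma\in C^1([0,T^*);\mathbb R),\qquad v\in C([0,T^*);H^1)$$
*such that*
$$u(t,x+\gamma(t))=\phi_{c(t)}(x)+v(t,x),\qquad \int_0^{T^*}\|e^{-a|x|}v(t)\|_{H^1}^2\,dt<\epsilon .$$
*If $T^*=\infty$, then $\|e^{-a|x|}v(t)\|_{L^2}\to0$ and $c(t)\to c_+$ for some $c_+>0$, as $t\to\infty$.*

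This is the main theorem of Cuccagna and Maeda [3], who state it with conserved energy. As in [3], the energy hypothesis serves only to keep $d(u(t))$ small.

### Previous results

Pego and Weinstein [12] proved asymptotic stability in exponentially weighted spaces under a spectral condition. Martel and Merle proved it in $H^1$ for $f(u)=u^p$, $p=2,3,4$. Their direct proof [8] gives the time-integrated bound, but it relies on the positivity of a quadratic form that was verified for those three powers. Martel's dual virial identity [7] led to a theorem for general smooth nonlinearities [9]. That proof passes through limiting solutions and a nonlinear Liouville theorem. It does not cover $p<2$, and it does not give the integrated bound, as noted in [10].

To my knowledge, [3] contains the only previous proof of the theorem above. It combines two virial functionals, on three spatial scales, with Kato smoothing for the linearized operator. The smoothing estimate rests on the Pego–Weinstein decay theorem, the Evans function, Jost solutions and an expansion of the resolvent at zero.

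There are two recent developments for other equations. For generalized BBM, Cuccagna, Del Santo and Maeda [2] replace Jost solutions by direct resolvent bounds and a Fredholm argument, and keep the rest of the scheme of [3]. For Gross–Pitaevskii, Holmer and Malik [4] follow the strategy of [6], which uses a second, regularized virial and a coercivity estimate for it.

### What is new

The contribution is the proof. The usual virial estimate bounds the $L^2_tH^1_x$ norm of $z=\operatorname{sech}(x/A)\,v$ by a local norm of $z$, with a constant *independent of $A$*. When we estimate that local norm, we can therefore afford a small multiple of the unweighted $H^1$ norm of $z$.

With this extra term allowed, the required linear estimate follows from weak compactness in $H^1$, for all time frequencies at once (Lemma 3). The weak limit is square integrable, so non-decaying solutions of the spectral problem never appear, and zero frequency needs no separate treatment. Lemma 3, Corollary 4 and Step 3 below replace Sections 6–9 of [3]. The proof uses one large scale, needs no continuation argument, and treats all $p$ together.

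Apart from textbook analysis, the only result we quote is the variational characterization of $\phi$ that underlies orbital stability, a fact also taken as known in [3]. Lemma 1 is due to Kato [5]. The identity in Lemma 2 is due to Martel [7], and [3] also uses it to exclude imaginary eigenvalues. Both lemmas are proved here. Localizing before applying the linear theory follows [3, 4, 6]. Removing a compact error term by a spectral uniqueness statement is a familiar idea in control theory and local energy decay; see [11, 13].

## 2. Preliminaries

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2(\mathbb R)$ norm and pairing. Set
$$L_c=-\partial_x^2+c-f'(\phi_c),\qquad \Lambda_c=\partial_c\phi_c,\qquad L=L_1,\qquad\Lambda=\Lambda_1,\qquad V=f'(\phi).$$
The function $V$ is Schwartz, so $L:H^s\to H^{s-2}$ is bounded for every $s$. Differentiating the soliton equation and $\|\phi_c\|^2$ gives
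$$L_c\phi_c'=0,\qquad L\Lambda=-\phi,\qquad \langle\Lambda,\phi\rangle=\tfrac{5-p}{4(p-1)}\|\phi\|^2\ne0. \tag{2}$$
By parity, $\phi_c'$ is orthogonal to $\phi_c$ and $\Lambda_c$. The kernel of $L$ in $H^1$ is spanned by $\phi'$, because the Wronskian of two of its elements is constant and integrable.

**Lemma 1.** *Let $y\in C_tH^1\cap C^1_tH^{-2}$ be real, with $y_t+y_{xxx}=k\in C_tL^2$. If $h(x)$ is smooth and bounded together with its derivatives, then*
$$\frac d{dt}\int hy^2=-3\int h'y_x^2+\int h'''y^2+2\int hyk .$$

*Proof.* After mollifying $y$ and $k$ in $x$, this is an integration by parts. When the mollifier is removed, all four integrals converge locally uniformly in $t$. ∎

Take $h=1$ and $y=u$. Since $\int uf(u)_x=-\int F(u)_x=0$, every solution conserves $\|u(t)\|$.

**Orbital stability.** Let $E_0(U)=\frac12\|U_x\|^2-\frac1{p+1}\int|U|^{p+1}$. The theorem of Cazenave and Lions [1], restricted to real functions, states:

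> If $U_n\in H^1$, $\|U_n\|\to\|\phi\|$ and $\limsup E_0(U_n)\le E_0(\phi)$, then $\min\{d(U_n),d(-U_n)\}\to0$.

For both choices of $f$ we have $E_0\le E$ and $E_0(\phi)=E(\phi)$. Given a small $\delta>0$, the hypotheses of the Theorem and mass conservation therefore yield $\min\{d(u(t)),d(-u(t))\}<\delta$, provided $\delta_0$ is small enough. The translates of $\phi$ are at positive distance from those of $-\phi$. By continuity in $t$,
$$d(u(t))<\delta\qquad(0\le t<T^*). \tag{3}$$
It suffices to prove the conclusions under (3), with $\delta$ small in terms of $p,a,\epsilon$.

## 3. The linear estimate

Functions in this section may be complex valued. Fix
$$\sigma=\min\{1,p-1\},\qquad \rho(x)=e^{-\sigma|x|/8}.$$

**Lemma 2.** *If $w\in H^{-1}$, $\lambda\in\mathbb R$ and $Lw'=i\lambda w$, then $w$ is a multiple of $\phi$.*

*Proof.* The equation reads $w'''=(1-V)w'-i\lambda w$, so by iteration $w\in H^s$ for every $s$. Let
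$$\mu=-\phi'/\phi=\tanh\big(\tfrac{p-1}2x\big).$$
Differentiating $\phi'=-\mu\phi$ twice gives $\phi'''=(3\mu\mu'-\mu''-\mu^3)\phi$. Hence $L\phi'=0$ means that
$$L\mu=\mu^3-3\mu\mu'.$$
Since $\lambda$ is real, integration by parts gives
$$0=-2\operatorname{Re}\int\mu\bar w\,Lw'=3\int\mu'|w'|^2+\int(L\mu)'|w|^2=3\int\mu'\,|w'+\mu w|^2 .$$
As $\mu'>0$, we get $w'+\mu w=0$, that is, $(w/\phi)'=0$. ∎

**Lemma 3.** *For every $\eta>0$ there is $K$ such that, for all $y\in H^1$ and all $\lambda\in\mathbb R$,*
$$\|\rho y\|^2\le\eta\|y\|_{H^1}^2+K\Big(\|L(i\lambda y-\partial_xLy)\|_{H^{-4}}^2+|\langle y,\phi\rangle|^2+|\langle y,\phi'\rangle|^2\Big).$$

*Proof.* Otherwise there are $y_n,\lambda_n$ that violate the inequality with $K=n$, normalized by $\|\rho y_n\|=1$. Then $\|y_n\|_{H^1}^2\le1/\eta$, and
$$i\lambda_nLy_n-L\partial_xLy_n\to0\ \text{ in }H^{-4},\qquad \langle y_n,\phi\rangle\to0,\qquad\langle y_n,\phi'\rangle\to0 .$$
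Along a subsequence, $y_n\rightharpoonup y$ in $H^1$, and $y$ is orthogonal to $\phi$ and $\phi'$. By Rellich's theorem and the decay of $\rho$, we have $\|\rho y\|=1$.

The sequence $L\partial_xLy_n$ is bounded in $H^{-4}$. So if $|\lambda_n|\to\infty$, dividing by $\lambda_n$ gives $Ly=0$. Otherwise a subsequence of $\lambda_n$ converges, and Lemma 2 applies to $w=Ly$. In both cases $Ly=b\phi$ for some $b\in\mathbb C$.

By (2), $y=-b\Lambda+\tilde b\phi'$ for some $\tilde b\in\mathbb C$. Orthogonality to $\phi$ gives $b=0$, and orthogonality to $\phi'$ then gives $\tilde b=0$. This contradicts $\|\rho y\|=1$. ∎

**Corollary 4.** *For every $\eta>0$ there is $K_\eta$ such that, for all $T>0$ and $z\in C([0,T];H^1)\cap C^1([0,T];H^{-2})$,*
$$\int_0^T\|\rho z\|^2dt\le\eta\int_0^T\|z\|_{H^1}^2dt+K_\eta\Big(\sup_{[0,T]}\|z\|^2+\int_0^TD(z)\,dt\Big),$$
*where*
$$D(z)=\|L(z_t-\partial_xLz)\|_{H^{-4}}^2+|\langle z,\phi\rangle|^2+|\langle z,\phi'\rangle|^2 .$$

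*Proof.* Let $\chi(t)=\min\{1,t,T-t\}$ on $[0,T]$. Extended by zero, $Z=\chi z$ belongs to $L^2(\mathbb R;H^1)\cap H^1(\mathbb R;H^{-2})$. Apply Lemma 3 to its Fourier transform in time, $y=\widehat Z(\lambda)$, and integrate in $\lambda$. By Plancherel's theorem,
$$\int\|\rho Z\|^2dt\le\eta\int\|Z\|_{H^1}^2dt+K\int D(Z)\,dt.$$
Now $D(Z)\le2D(z)+C|\dot\chi|^2\|z\|^2$ and $\int|\dot\chi|^2\le2$. Also, $Z=z$ on $[0,T]$ outside a set of measure at most $2$. The claim follows. ∎

## 4. Proof of the Theorem

Assume (3), with $\delta$ small. Constants in $\lesssim$ and $O(\cdot)$ depend only on $p$. In particular, they do not depend on the scale $A$ introduced in Step 2.

For $|c-1|\le\frac12$, $j\le4$ and $k\le1$, the formula for $\phi_c$ gives
$$(1+|x|)\big(\phi_c^\sigma+|\partial_x^j\partial_c^k\phi_c|\big)\lesssim\rho^4,\qquad|\phi_c'|\lesssim\phi_c. \tag{4}$$

### Step 1. Modulation

There are $C^1$ functions $c(t),\gamma(t)$ such that $v=u(t,\cdot+\gamma)-\phi_c$ satisfies
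$$\langle v,\phi_c\rangle=\langle v,\phi_c'\rangle=0,\qquad|c-1|+\|v\|_{H^1}\lesssim\delta. \tag{5}$$
Indeed, the two pairings are smooth functions of $(u,c,\gamma)\in H^{-2}\times(0,\infty)\times\mathbb R$, because the translation can be moved onto the test functions. At $(\phi,1,0)$ they vanish, and their Jacobian in $(c,\gamma)$ is the invertible matrix $\operatorname{diag}(-\langle\Lambda,\phi\rangle,\|\phi'\|^2)$. Apply the implicit function theorem at each translate of $\phi$. The local solutions agree on overlaps by local uniqueness, since two translates of $\phi$ are close only if their centres are. Composing with $u\in C^1_tH^{-2}$ gives $c$ and $\gamma$.

Put
$$\alpha=\dot\gamma-c,\qquad g=f(\phi_c+v)-f(\phi_c),\qquad N=g-f'(\phi_c)v,\qquad m(t)=\|\rho^2v(t)\|.$$
Then $v\in C_tH^1\cap C^1_tH^{-2}$, and (1) becomes
$$v_t=\partial_x(-v_{xx}+\dot\gamma v-g)+\alpha\phi_c'-\dot c\Lambda_c. \tag{6}$$
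The expression in parentheses equals $L_cv+\alpha v-N$.

We have the pointwise bounds
$$|N|\lesssim|v|^{1+\sigma},\qquad|\phi_c'N|\lesssim\phi_c^\sigma v^2. \tag{7}$$
The first holds because $f'$ is $\sigma$-Hölder on bounded sets. Where $|v|\ge\phi_c/2$, the second follows from the first and from $|\phi_c'|\lesssim\phi_c\lesssim\phi_c^\sigma|v|^{1-\sigma}$. Where $|v|<\phi_c/2$, it follows from Taylor's bound $|N|\lesssim\phi_c^{p-2}v^2$.

Differentiating the orthogonality conditions, and using (2), (5) and (6), we find
$$\dot c\,\langle\phi_c-v,\Lambda_c\rangle=\langle N,\phi_c'\rangle,$$
$$\alpha\big(\|\phi_c'\|^2-\langle v,\phi_c''\rangle\big)=\langle v,L_c\phi_c''\rangle-\langle N,\phi_c''\rangle-\dot c\,\langle v,\Lambda_c'\rangle .$$
The coefficients on the left are bounded away from zero. By (4), (5) and (7),
$$|\dot c|\lesssim m^2,\qquad|\alpha|\lesssim m\lesssim\delta,\qquad|\dot\gamma-1|\lesssim\delta. \tag{8}$$

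### Step 2. The virial estimate

Let
$$G=F(\phi_c+v)-F(\phi_c)-f(\phi_c)v=\int_0^v\big(f(\phi_c+s)-f(\phi_c)\big)\,ds.$$
The chain rule gives $G_x=gv_x+\phi_c'N$, and $|f'(s)|\lesssim|s|^\sigma$ for bounded $s$. Hence
$$vg_x=(vg-G)_x+\phi_c'N,\qquad|vg|+|G|\lesssim(\phi_c^\sigma+\delta^\sigma)v^2 .$$
Lemma 1, applied to (6), now yields
$$\frac d{dt}\int hv^2=-\int h'(3v_x^2+\dot\gamma v^2)+\int h'''v^2+2\int h'(vg-G)+2\int h\big(\alpha\phi_c'v-\dot c\Lambda_cv-\phi_c'N\big).$$
If $|h|\le1+|x|$ and $|h'|\le1$, then (4), (7) and (8) reduce this to
$$\frac d{dt}\int hv^2=-\int h'(3v_x^2+v^2)+\int h'''v^2+O\Big(\delta^\sigma\int|h'|v^2+m^2\Big). \tag{9}$$

For $A\ge8/\sigma$ define
$$\zeta=\operatorname{sech}(x/A),\qquad z=\zeta v.$$
We have $\zeta\ge\rho$, so $m\le\|\rho z\|\le\|z\|$. We also have $|\zeta^{(j)}|\lesssim\zeta/A$ for $j=1,2,3$.

Take $h=A\tanh(x/A)$ in (9). Then $h'=\zeta^2$ and $|h'''|\le4A^{-2}\zeta^2\le\zeta^2/16$. For small $\delta$ we obtain
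$$\frac d{dt}\int hv^2+\frac12\int\zeta^2(v_x^2+v^2)\lesssim\|\rho z\|^2.$$
Integrate over $[0,T]$, where $T<T^*$, and use $|h|\le A$. This gives
$$X:=\int_0^T\|z\|_{H^1}^2dt\le C_1\Big(A\delta^2+\int_0^T\|\rho z\|^2dt\Big),\qquad C_1=C_1(p). \tag{10}$$

### Step 3. The function $z$ almost solves the linearized equation

Put $\theta=A^{-1}+\delta^\sigma$. We claim that, at each time,
$$D(z)\lesssim\theta^2\|z\|^2. \tag{11}$$

From $0\le1-\zeta\le|x|/A$, (4) and (5),
$$|\zeta\phi-\phi_c|+|\zeta\phi'-\phi_c'|+|\zeta\phi_c'-\phi'|\lesssim\theta\rho^4. \tag{12}$$
By orthogonality, $\langle z,\phi\rangle=\langle v,\zeta\phi-\phi_c\rangle$ and $\langle z,\phi'\rangle=\langle v,\zeta\phi'-\phi_c'\rangle$. Both are therefore $O(\theta m)$, and hence $O(\theta\|z\|)$.

Next, write (6) as
$$v_t=\partial_xLv+R_x+\alpha\phi_c'-\dot c\Lambda_c,\qquad R=(\dot\gamma-1)v+\big(f'(\phi)-f'(\phi_c)\big)v-N.$$
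By (5), (7) and (8), $|R|\lesssim\delta^\sigma|v|$. Multiplying the equation by $\zeta$ gives
$$\begin{aligned}
z_t-\partial_xLz-\alpha\phi'={}&3(\zeta'v)_{xx}-3(\zeta''v)_x+\big(\zeta'''-(1-V)\zeta'\big)v\\
&+(\zeta R)_x-\zeta'R\\
&+\alpha(\zeta\phi_c'-\phi')-\dot c\,\zeta\Lambda_c .
\end{aligned}$$
In $H^{-2}$, the first line on the right is $O(A^{-1}\|z\|)$ and the second is $O(\delta^\sigma\|z\|)$. The third is $O(\theta\|z\|)$, by (8) and (12). Applying $L:H^{-2}\to H^{-4}$ removes the term $\alpha\phi'$ and proves (11).

### Step 4. Conclusion

Combining (10), Corollary 4 and (11), we get
$$X\le C_1A\delta^2+C_1\eta X+C_2K_\eta(\delta^2+\theta^2X),\qquad C_2=C_2(p).$$
First fix $\eta=1/(4C_1)$. Then fix $A\ge\max\{8/\sigma,1/a\}$ so large that $C_2K_\eta\theta^2\le\frac14$ for all sufficiently small $\delta$. Since $X$ is finite, both multiples of $X$ can be absorbed into the left side. Letting $T\uparrow T^*$ and using (8), we obtain
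$$\int_0^{T^*}\big(\|z\|_{H^1}^2+|\dot c|\big)\,dt\le C(p,a)\,\delta^2. \tag{13}$$

Because $A\ge1/a$, the function $e^{-a|x|}/\zeta$ is bounded and Lipschitz. Hence
$$\|e^{-a|x|}v\|\le\|z\|,\qquad\|e^{-a|x|}v\|_{H^1}\le C(a)\|z\|_{H^1}.$$
For small $\delta$, (5) and (13) thus give $|c-1|<\epsilon$ and the integral bound in the Theorem.

Finally, suppose $T^*=\infty$. By (13), $\dot c$ is integrable, so $c(t)$ converges to some $c_+\ge\frac12$. Taking $h=\zeta^2$ in (9) shows that $t\mapsto\|z(t)\|^2$ has bounded derivative. This function is integrable by (13), so it tends to zero. Therefore $\|e^{-a|x|}v(t)\|\to0$. ∎
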